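\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pair}[2]{(#1\mid #2)}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hilb}{Hilb}

\title{A Short Proof of the Representation Theorem\\ for Primary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

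\begin{document}
\maketitle

\begin{abstract}
Cid-Ruiz, Homs and Sturmfels classified the primary ideals of a polynomial ring
in three ways: by punctual Hilbert schemes, by inverse systems, and by bimodules
of differential operators. We prove their theorem from first principles. The
argument uses one auxiliary polynomial, built from the minimal polynomials of the
coordinates of the generic point, and one bilinear pairing. The same polynomial
gives a closed formula for the Noetherian operators.
\end{abstract}

\section{Introduction}
\label{sec1}

Macaulay \cite{Mac} described an ideal supported at a rational point by its inverse
system, and Gr\"obner \cite{Gro} recast that description in terms of derivatives.
Primary ideals of positive dimension were treated by Ehrenpreis \cite{Ehr} and
Palamodov \cite{Pal}, on their way to solving linear PDE with constant coefficients.
The differential operators needed in that case have polynomial coefficients, and
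they are called \emph{Noetherian operators}. Algebraic proofs of their existence
were given by Brumfiel \cite{Bru}, Oberst \cite{Obe} and Cid-Ruiz \cite{Cid}.
In 2020, Cid-Ruiz, Homs and Sturmfels \cite{CHS} turned the existence statement into
a classification of all primary ideals with given radical and multiplicity.
That classification is the subject of this note.

A small example will accompany us. In $\mathbb{Q}[x_1,x_2,x_3]$, consider
\begin{equation}
\label{eq:running}
P \,=\, \langle\, x_1^2-x_3,\; x_2 \,\rangle
\qquad\text{and}\qquad
Q \,=\, \langle\, x_1^2-x_3-x_2,\; x_2^2 \,\rangle .
\end{equation}
The prime $P$ defines a parabola, and $Q$ is a double structure on it. A polynomial
$f$ lies in $Q$ exactly when $f$ and $\partial_{x_1}f+2x_1\partial_{x_2}f$ vanish on
the parabola. To see where this comes from, treat $x_3$ as a scalar and adjoin a
square root $u_1$ of it. The parabola becomes two points $(\pm u_1,0)$ in the
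$(x_1,x_2)$-plane, and Macaulay's theory applies at $(u_1,0)$. One has to show that
passing to this single point neither loses ideals nor creates new ones. We do so
by multiplying with $g=x_1+u_1$, which vanishes at the other point.

The proof in \cite{CHS} occupies three sections. It imports an isomorphism of local
rings from \cite[Proposition~4.1]{Bru} and \cite[Proposition~3.9]{Cid}, and it obtains
inverse systems from Matlis duality. It then brings in abstract differential operators
and modules of principal parts, settles the case of a maximal ideal, and finally
reduces the general case to that one. The extension to modules by Chen and Cid-Ruiz
\cite{CC} is also built on principal parts. The work closest to ours is that of Chen,
H\"ark\"onen, Krone and Leykin \cite[Section~3]{CHKL}. They pair operators with
polynomials directly, and they pass to a rational point over the residue field.
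For the bijection itself they quote Marinari, M\"oller and Mora
\cite[Proposition~2.7]{MMM}, as does the later account \cite{CHL}.

The proof below needs none of these results. It uses localization of primary ideals,
linear algebra, and the fact that an irreducible polynomial in characteristic zero
has simple roots. It treats all dimensions at once. The step that \cite{CHS} and
\cite{CHKL} take from the literature is reduced to one inclusion of ideals,
Lemma~\ref{lem:g}. The two halves of the required isomorphism follow from that
inclusion in a few lines each.

Our contribution is this short route; the theorem and the individual devices are
not new. Proposition~\ref{prop:iso} is the isomorphism of \cite{Bru,Cid} mentioned
above. Our proof of it is an explicit instance of the principle that a flat
unramified local homomorphism with trivial residue field extension induces an
isomorphism of completions \cite[\S17.6]{EGA}. Univariate polynomials with simple
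roots are used in a similar way in Seidenberg's criterion for radical ideals
\cite{Sei}. The pairing in Section~\ref{sec4} goes back to Macaulay and Gr\"obner, and
we use it in the form given in \cite{CHKL}. Our references to \cite{Bru} and \cite{MMM}
follow the accounts in \cite{CHS} and \cite{CHKL}.

Section~\ref{sec2} states the theorem and writes down the bijections. The proof is
in Sections~\ref{sec3} and~\ref{sec4}. Section~\ref{sec5}, which is not needed for the
proof, derives a formula for the Noetherian operators.

\section{The Representation Theorem}
\label{sec2}

Let $\KK$ be a field of characteristic zero, let $P$ be a prime of codimension $c$ in
$R=\KK[x_1,\ldots,x_n]$, and let $\FF$ be the fraction field of $R/P$. Write
$u_i\in\FF$ for the class of $x_i$. As in \cite{CHS}, the variables are numbered so
that $u_{c+1},\ldots,u_n$ is a transcendence basis of $\FF$ over $\KK$.

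\begin{theorem}[{\cite[Theorem~2.1]{CHS}}]
\label{thm:main}
For each $m\geq 1$, the maps \eqref{eq:ab}, \eqref{eq:bc} and \eqref{eq:cd} below are
bijections between these four sets:
\begin{enumerate}[\rm (a)]
\item the $P$-primary ideals $Q\subset R$ that have multiplicity $m$ over $P$;
\item the points $I$ of the punctual Hilbert scheme $\Hilb^m(\FF[[y_1,\ldots,y_c]])$;
\item the $\FF$-subspaces $V\subset\FF[z_1,\ldots,z_c]$ of dimension $m$ that are
closed under differentiation;
\item the $\FF$-subspaces $\mathcal{E}\subset\FF\otimes_R D_{n,c}$ of dimension $m$
that are $R$-bimodules.
\end{enumerate}
Every $\FF$-basis of $\mathcal{E}$ lifts to Noetherian operators for the corresponding
ideal $Q$. That is, the basis can be written as $a_1\otimes A_1,\ldots,a_m\otimes A_m$
with $a_l\in\FF\setminus\{0\}$ and $A_l\in D_{n,c}$, and for any such choice
\begin{equation}
\label{eq:noeth}
Q \,=\, \{\, f\in R \,:\, A_l\bullet f\in P \ \text{ for } l=1,\ldots,m \,\}.
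\end{equation}
\end{theorem}

We now define the terms. Identify the field $\LL=\KK(x_{c+1},\ldots,x_n)$ with the
subfield $\KK(u_{c+1},\ldots,u_n)$ of $\FF$. Then $\FF$ is a finite extension of $\LL$,
and we have inclusions of rings
\[
R \;\subset\; S=\LL[x_1,\ldots,x_c] \;\subset\; U=\FF[x_1,\ldots,x_c]
\qquad\text{and}\qquad S\subset R_P .
\]
For $h\in U$, let $h(\bu)\in\FF$ be its value at the point $\bu=(u_1,\ldots,u_c)$.
If $h\in R$ then this value is the class of $h$ modulo $P$. Put
\[
y_i=x_i-u_i \quad (i=1,\ldots,c) \qquad\text{and}\qquad
\MM=\langle y_1,\ldots,y_c\rangle\subset U .
\]
Thus $U=\FF[\by]$ and $\MM\cap R=P$. The inclusion $R\subset\FF[\by]$ is the map called
$\gamma$ in \cite{CHS}.

The \emph{multiplicity} in (a) is the length of $R_P/QR_P$. The points in (b) are the
ideals of colength $m$ in $\FF[[\by]]$. In a local ring of length $m$, the powers of the
maximal ideal decrease strictly until they reach zero, so the $m$th power is zero.
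Since $\FF[[\by]]/\langle\by\rangle^m=U/\MM^m$, we may therefore regard the points in (b)
as the ideals $I\subset U$ with $\MM^m\subseteq I$ and $\dim_\FF U/I=m$. The first
bijection is extension and contraction:
\begin{equation}
\label{eq:ab}
Q\,\longmapsto\, I=QU+\MM^m, \qquad I\,\longmapsto\, Q=I\cap R .
\end{equation}

Let $U=\FF[\by]$ act on $\FF[\bz]=\FF[z_1,\ldots,z_c]$ by $y_i\circ B=\partial B/\partial z_i$.
The second bijection is
\begin{equation}
\label{eq:bc}
I\,\longmapsto\, I^\perp=\{B\in\FF[\bz]: I\circ B=0\}, \qquad
V\,\longmapsto\, \Ann(V)=\{h\in U: h\circ V=0\}.
\end{equation}

The \emph{relative Weyl algebra} $D_{n,c}=R\langle\partial_{x_1},\ldots,\partial_{x_c}\rangle$
acts on $R$ by differentiation, denoted $\bullet$. It is a free left $R$-module on the
monomials $\partial_\bx^\beta$ with $\beta\in\NN^c$. Hence the \emph{Weyl-Noether module}
$\FF\otimes_R D_{n,c}$ has the $\FF$-basis $1\otimes\partial_\bx^\beta$. The ring $R$ acts on
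it from the left through $\FF$, and from the right by multiplication in $D_{n,c}$.
The third bijection is
\begin{equation}
\label{eq:cd}
V\,\longmapsto\,\mathcal{E}=\omega(V),
\end{equation}
where $\omega:\FF[\bz]\to\FF\otimes_R D_{n,c}$ is the $\FF$-linear isomorphism
$\bz^\beta\mapsto 1\otimes\partial_\bx^\beta$. The scalars $a_l$ in the theorem record the
clearing of denominators, which is part of the lifting in \cite{CHS} as well.

\begin{example}
\label{ex:run}
In \eqref{eq:running} we have $c=m=2$ and $\FF=\mathbb{Q}(u_1)$, with $u_2=0$ and
$u_3=u_1^2$. The first generator of $Q$ equals $y_1^2+2u_1y_1-y_2$. Hence
$I=\langle y_1^2,\,y_2-2u_1y_1\rangle$, the space $V$ has the basis $1,\,z_1+2u_1z_2$, and
the Noetherian operators are $1$ and $\partial_{x_1}+2x_1\partial_{x_2}$.
\end{example}

\section{From Primary Ideals to the Hilbert Scheme}
\label{sec3}

Here we show that \eqref{eq:ab} is a bijection. The ideal $PU$ lies in $\MM$, and our
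starting point is that the reverse inclusion holds up to a factor that is nonzero at $\bu$.

\begin{lemma}
\label{lem:g}
There is a polynomial $g\in U$ with $g(\bu)\neq0$ and $g\MM\subseteq PU$.
\end{lemma}

\begin{proof}
For $i=1,\ldots,c$, let $p_i\in\LL[x_i]$ be the minimal polynomial of $u_i$ over $\LL$.
Clearing its denominators gives an element of $P$, so $p_i\in PU$. The root $u_i$ is
simple because the characteristic is zero. Hence $p_i=y_i\,g_i$ with $g_i\in\FF[x_i]$ and
$g_i(u_i)\neq0$. Take $g=g_1\cdots g_c$. Then $g(\bu)\neq 0$, and each $g\,y_i$ is a
multiple of $p_i$.
\end{proof}

\begin{proposition}
\label{prop:iso}
The inclusion $R\subset U$ induces an isomorphism $R_P/P^mR_P\to U/\MM^m$.
\end{proposition}

\begin{proof}
Put $\overline U=U/\MM^m$. A polynomial that is nonzero at $\bu$ becomes a unit in
$\overline U$, being a nonzero constant plus a nilpotent. This applies to the elements of
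$R\setminus P$. Since $P^m\subseteq\MM^m$, the map is well defined.

\emph{Surjectivity.} Let $T\subseteq\overline U$ be the image. Since $R_P$ maps onto
$U/\MM=\FF$, we have $\overline U=T+\MM\overline U$. Since $g$ is a unit in $\overline U$,
Lemma~\ref{lem:g} gives $\MM\overline U=P\overline U$. We substitute the resulting equation
into itself and use $PT\subseteq T$:
\[
\overline U\,=\,T+P\overline U\,=\,T+P^2\overline U\,=\,\cdots\,=\,T+P^m\overline U\,=\,T .
\]

\emph{Injectivity.} It suffices to show that each $f\in R\cap\MM^m$ lies in $P^mR_P$.
Lemma~\ref{lem:g} gives $g^mf\in P^mU$. Let $b_1,\ldots,b_d$ be a basis of $\FF$ over $\LL$.
It is also a basis of $U$ over $S$, so $P^mU=\bigoplus_j b_jP^mS$. Write
$g^m=\sum_j b_jt_j$ with $t_j\in S$. Comparing coefficients in $g^mf=\sum_j b_j(t_jf)$, we get
\[
t_jf\,\in\, P^mS\,\subseteq\, P^mR_P \qquad\text{for all } j .
\]
As $g(\bu)\neq0$, some $t_j$ is nonzero at $\bu$. That $t_j$ is a unit in $R_P$, and so
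$f\in P^mR_P$.
\end{proof}

\begin{corollary}
\label{cor:ab}
The maps \eqref{eq:ab} are inverse bijections between {\rm (a)} and {\rm (b)}.
\end{corollary}

\begin{proof}
Extension and contraction match the $P$-primary ideals of $R$ with the $PR_P$-primary
ideals of $R_P$ \cite[Proposition~4.8]{AM}. So the ideals in (a) correspond to the ideals of
colength $m$ in $R_P$, all of which contain $P^mR_P$. By Proposition~\ref{prop:iso}, these
correspond to the ideals of colength $m$ in $U/\MM^m$, where length is dimension over
$\FF$. The composite is extension and contraction along $R\to U/\MM^m$, which is \eqref{eq:ab}.
\end{proof}

\begin{example}
In \eqref{eq:running} we have $p_1=x_1^2-x_3$ and $p_2=x_2$, so $g=x_1+u_1$. Surjectivity
predicts that the new scalar $u_1$ is congruent modulo $\MM^2$ to an element of $R_P$.
Indeed, $(x_1^2+x_3)/(2x_1)=u_1+y_1^2/(2x_1)$.
\end{example}

\section{Inverse Systems and Noetherian Operators}
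\label{sec4}

The rest of the proof is linear algebra. For $h\in U$ and $B\in\FF[\bz]$, define
\begin{equation}
\label{eq:pair}
\pair{h}{B}\,=\,\bigl(B(\partial_{x_1},\ldots,\partial_{x_c})\bullet h\bigr)(\bu)\,\in\,\FF ,
\end{equation}
where the derivatives treat $\FF$ as constants. Since $\partial_{x_i}=\partial_{y_i}$, the value
$\pair{\by^\alpha}{\bz^\beta}$ is $\alpha!$ if $\alpha=\beta$, and it is $0$ otherwise. This has
two consequences. First, the orthogonal complement of $\MM^m$ is the space
$\FF[\bz]_{<m}$ of polynomials of degree less than $m$, and the induced pairing of
$U/\MM^m$ with $\FF[\bz]_{<m}$ is perfect. Second, as one checks on monomials,
\begin{equation}
\label{eq:adj}
\pair{hh'}{B}\,=\,\pair{h'}{h\circ B}\qquad\text{for all } h,h'\in U .
\end{equation}

\begin{proposition}
\label{prop:bc}
The maps \eqref{eq:bc} are inverse bijections between {\rm (b)} and {\rm (c)}. Both are
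given by taking orthogonal complements for the pairing \eqref{eq:pair}.
\end{proposition}

\begin{proof}
A polynomial of degree $e$ has derivatives of each degree $0,1,\ldots,e$, and these are
linearly independent. So every $V$ in (c) lies in $\FF[\bz]_{<m}$. Orthogonal complements
match the subspaces of codimension $m$ in $U/\MM^m$ with the subspaces of dimension $m$ in
$\FF[\bz]_{<m}$. By \eqref{eq:adj}, a subspace is stable under all $y_i$ if and only if its
complement is stable under all $\partial_{z_i}$. This is a bijection between (b) and (c).

It agrees with \eqref{eq:bc}. Indeed, by \eqref{eq:adj}, the condition $h\circ B=0$ is
equivalent to $\pair{Uh}{B}=0$, and also to $\pair{h}{U\circ B}=0$. Hence $I^\perp$ is the
complement of $UI=I$, and $\Ann(V)$ is the complement of $U\circ V=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:ab} and Proposition~\ref{prop:bc} connect (a), (b) and (c). For (d), the
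product rule $\partial_\bx^\beta x_i=x_i\partial_\bx^\beta+\beta_i\partial_\bx^{\beta-e_i}$ gives
\[
\omega(B)\cdot x_i\,=\,\omega\bigl(u_iB+\partial B/\partial z_i\bigr)\quad\text{for } i\leq c,
\qquad
\omega(B)\cdot x_j\,=\,\omega(u_jB)\quad\text{for } j>c .
\]
Every $\FF$-subspace of $\FF\otimes_R D_{n,c}$ is a left $R$-module. By these formulas,
$\omega(V)$ is a right $R$-module if and only if $V$ is closed under differentiation.
So \eqref{eq:cd} is a bijection between (c) and (d).

Finally, let $Q,I,V,\mathcal{E}$ correspond to each other. Any basis of $\mathcal{E}$ is the
image under $\omega$ of a basis $B_1,\ldots,B_m$ of $V$. Putting the coefficients of $B_l$
over a common denominator in $R/P$, we can write $\omega(B_l)=a_l\otimes A_l$ with
$a_l\neq0$ and $A_l\in D_{n,c}$. For any such choice and any $f\in R$, the definition
\eqref{eq:pair} reads $\pair{f}{B_l}=a_l\cdot(A_l\bullet f)(\bu)$. Therefore
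\[
f\in Q\iff f\in I\iff \pair{f}{B_l}=0\ \text{ for all } l
\iff A_l\bullet f\in P\ \text{ for all } l .
\]
This is \eqref{eq:noeth}.
\end{proof}

\section{Computing the Operators}
\label{sec5}

The polynomial $g$ also produces the space $V$ directly from $Q$, with no need to find
$I$ first. For $g=1$, the formula below is essentially the normal form method of Damiano,
Sabadini and Struppa \cite{DSS}. The algebra $U/QU$ is finite-dimensional over $\FF$, because
$QU$ contains $p_1^m,\ldots,p_c^m$.

\begin{proposition}
\label{prop:formula}
Let $Q$ be $P$-primary of multiplicity $m$, and let $v_1,\ldots,v_N$ be an $\FF$-basis of
$U/QU$. Define polynomials $C_1,\ldots,C_N\in\FF[\bz]$ by the identity
\begin{equation}
\label{eq:formula}
g^m\sum_{|\alpha|<m}\frac{\by^\alpha\bz^\alpha}{\alpha!}\;=\;\sum_{j=1}^N v_j\,C_j(\bz)
\qquad\text{in }\,(U/QU)[\bz].
\end{equation}
Then $C_1,\ldots,C_N$ span the inverse system $V$ of $Q$.
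\end{proposition}

\begin{proof}
We have $g^m\MM^m\subseteq P^mU\subseteq QU$, and hence $g^mI\subseteq QU\subseteq I$. As $g$ is a unit
modulo $I$, a polynomial $h\in U$ lies in $I$ if and only if $g^mh\in QU$. Now pair both
sides of \eqref{eq:formula} with $h$. On the left we get $g^m$ times the Taylor polynomial
of $h$ at $\bu$, which differs from $h$ by an element of $\MM^m$. Thus
$g^mh=\sum_j\pair{h}{C_j}\,v_j$ in $U/QU$. So the orthogonal complement of
$C_1,\ldots,C_N\in\FF[\bz]_{<m}$ is $I$, and their span is $V$ by Proposition~\ref{prop:bc}.
\end{proof}

\begin{example}
For \eqref{eq:running}, the algebra $U/QU$ has the basis $1,x_1,x_2,x_1x_2$, with relations
$x_1^2=u_1^2+x_2$ and $x_2^2=0$. Setting $w=z_1+2u_1z_2$, we find that \eqref{eq:formula} reads
\[
(x_1+u_1)^2\,(1+y_1z_1+y_2z_2)\;=\;2u_1^2\,+\,2u_1\,x_1\,+\,(1+u_1w)\,x_2\,+\,w\,x_1x_2 .
\]
The four coefficients span the same space as $1$ and $w$, in agreement with
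Example~\ref{ex:run}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M.~F.~Atiyah and I.~G.~Macdonald,
\emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{Bru} G.~Brumfiel,
Differential operators and primary ideals, \emph{J. Algebra} 51 (1978), 375--398.

\bibitem{CC} J.~Chen and Y.~Cid-Ruiz,
Primary decomposition of modules: a computational differential approach,
arXiv:2104.03385.

\bibitem{CHKL} J.~Chen, M.~H\"ark\"onen, R.~Krone and A.~Leykin,
Noetherian operators and primary decomposition, arXiv:2006.13881.

\bibitem{CHL} J.~Chen, M.~H\"ark\"onen and A.~Leykin,
Local dual spaces and primary decomposition, arXiv:2401.00597.

\bibitem{Cid} Y.~Cid-Ruiz,
Noetherian operators, primary submodules and symbolic powers, arXiv:1909.07253.

\bibitem{CHS} Y.~Cid-Ruiz, R.~Homs and B.~Sturmfels,
Primary ideals and their differential equations, arXiv:2001.04700.

\bibitem{DSS} A.~Damiano, I.~Sabadini and D.~C.~Struppa,
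Computational methods for the construction of a class of Noetherian operators,
\emph{Experiment. Math.} 16 (2007), arXiv:math/0411574.

\bibitem{Ehr} L.~Ehrenpreis,
\emph{Fourier Analysis in Several Complex Variables}, Wiley-Interscience, 1970.

\bibitem{Gro} W.~Gr\"obner,
\"Uber eine neue idealtheoretische Grundlegung der algebraischen Geometrie,
\emph{Math. Ann.} 115 (1938), 333--358.

\bibitem{EGA} A.~Grothendieck,
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie,
\emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{Mac} F.~S.~Macaulay,
\emph{The Algebraic Theory of Modular Systems}, Cambridge University Press, 1916.

\bibitem{MMM} M.~G.~Marinari, H.~M.~M\"oller and T.~Mora,
Gr\"obner bases of ideals defined by functionals with an application to ideals of
projective points, \emph{Appl. Algebra Engrg. Comm. Comput.} 4 (1993), 103--145.

\bibitem{Obe} U.~Oberst,
The construction of Noetherian operators, \emph{J. Algebra} 222 (1999), 595--620.

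\bibitem{Pal} V.~P.~Palamodov,
\emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.

\bibitem{Sei} A.~Seidenberg,
Constructions in algebra, \emph{Trans. Amer. Math. Soc.} 197 (1974), 273--313.

\end{thebibliography}

\end{document}
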